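\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\p}{\partial}
\newcommand{\T}{{T^\ast M}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[An elementary approach to the inverse mapping]{On an elementary approach to the inverse mapping of the formal symplectic groupoid of a star product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karabegov showed that a natural star product on a Poisson manifold $M$ determines an antisymplectic involution of the formal neighborhood of the zero section of $\T$ which exchanges the source and target mappings. We derive his theorem from one operator identity and two short leading term arguments. The proof uses neither modular automorphisms nor Hochschild cohomology.
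\end{abstract}

\maketitle

\section{Introduction}

The symplectic groupoids of Karas\"ev \cite{Ka}, Weinstein \cite{W} and Zakrzewski \cite{Z} have formal versions that arise as semiclassical limits of star products. Cattaneo, Dherin, and Felder \cite{CDF} found the one that belongs to the Kontsevich product. For any natural star product on a Poisson manifold $M$, Karabegov \cite{Deq} obtained source and target mappings $S$ and $T$ as the symbols of left and right star multiplication. Their values are formal functions along the zero section of $\T$.

In \cite{Inv} he constructed the inverse mapping $I$ by transposing operators with respect to the pairing $\int u * v\,\rho$, where $\rho$ is a density. The main theorem of that paper (Theorem 2) says that $I$ is an anti-Poisson involution exchanging $S$ and $T$. To define $I$, he introduces a second star product, proves that it is natural, and applies a theorem of Gutt and Rawnsley \cite{GR} on equivalences of natural star products, whose proof uses Hochschild cohomology with bounds on the orders of cochains. To show that $I^2=1$, he constructs a modular automorphism and proves that automorphisms of the star product act trivially on symbols. A separate calculation removes the dependence on $\rho$.

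Another route to an inverse mapping is taken in \cite{FSG}, where a whole formal symplectic groupoid is built from $S$, in analogy with a theorem of Coste, Dazord, and Weinstein \cite{CDW}. It goes through a model of formal functions as mappings on an enveloping algebra and an extension theorem for families of polydifferential operators.

In this note we prove the theorem of \cite{Inv} for the same mapping $I$ and in the same generality, using only the calculus of principal symbols. There are two observations. First, the intertwining identity (\ref{E:key}) below already contains the order estimates needed to define $I$ (Lemma \ref{L:log}), so the second star product and the Gutt--Rawnsley theorem can be dropped. Second, any anti-Poisson automorphism that fixes the zero section pointwise and takes $T$ to $S$ is involutive and unique (Proposition \ref{P:unique}). This replaces both the modular automorphism and the change of density.

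The identity (\ref{E:key}) and the formula for $I$ are taken from \cite{Inv}. In Lemma \ref{L:log} we truncate a logarithm as in \cite[Proposition 2.3]{GR}, but bound orders by commuting with functions, as in \cite[Proposition 1]{Inv}. Lemma \ref{L:null} is a variant of \cite[Proposition 2]{Inv} and restates the injectivity of the mapping $\chi$ of \cite[Section 3]{FSG}. What is new is the short path through these ideas, and every step of it is proved below.

\section{Transposition of star multiplication}

Let $\D$ be the algebra of differential operators on a Poisson manifold $M$, with functions regarded as multiplication operators. A star product \cite{BFFLS} is an associative $\nu$-bilinear product
\[
   f * g = fg + \sum_{r \geq 1} \nu^r C_r(f,g)
\]
on $C^\infty(M)[[\nu]]$ with unit $1$, where the $C_r$ are bidifferential and the skew part $C_1(f,g) - C_1(g,f)$ is the Poisson bracket of $M$. Write $f * g = L_f g = R_g f$. The operators $L_f, R_f \in \D[[\nu]]$ are both equal to $f$ modulo $\nu$, and associativity gives $[L_f,R_g]=0$ and $R_{f*g} = R_g R_f$.

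Fix a formal density $\rho = \rho_0 + \nu\rho_1 + \ldots$ that is nonvanishing, meaning that $\rho_0$ has no zeros. The transpose $A^t \in \D[[\nu]]$ of $A \in \D[[\nu]]$ is defined by $\int Au \cdot v\, \rho = \int u \cdot A^t v\, \rho$ for compactly supported $u,v$. Transposition reverses products, fixes functions, and sends a vector field $w$ to $-w - \dv_\rho w$. Put
\[
    Jv = (R_v)^t 1,
\]
so that $\int u * v\, \rho = \int u \cdot Jv\, \rho$. As the $C_r$ are bidifferential, $J$ belongs to $1 + \nu\D[[\nu]]$. In particular, it has an inverse and a logarithm. Since $J(f*v) = (R_v R_f)^t 1 = (R_f)^t Jv$, we have
\begin{equation}\label{E:key}
     J L_f J^{-1} = (R_f)^t.
\end{equation}

\section{Natural operators and the inverse mapping}

The algebra $\F = C^\infty(\T,Z)$ of functions on the formal neighborhood of the zero section $Z \subset \T$ consists of the series $F = F_0 + F_1 + \ldots$, where $F_n$ is a smooth function on $\T$ that is a homogeneous polynomial of degree $n$ on each fibre. From now on $\{\cdot,\cdot\}$ denotes its Poisson bracket,
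\[
   \{F,G\} = H_F G = \frac{\p F}{\p \xi_k}\frac{\p G}{\p x^k} - \frac{\p F}{\p x^k}\frac{\p G}{\p \xi_k},
\]
which lowers the total degree by one. Let $EF = F_0$ be the restriction to $Z$, and let $\epsilon^*$ be the anti-Poisson automorphism induced by $\xi \mapsto -\xi$. Clearly $E\epsilon^* = E$. If $h \in \F$ has no components of degree $0$ or $1$, then $H_h$ raises degrees. Hence $\exp H_h$ is a Poisson automorphism of $\F$, and $E \exp H_h = E$.

An operator $A = \sum_{r \geq 0} \nu^r A_r$ is called natural if each $A_r$ has order at most $r$. Its symbol $\sigma(A) \in \F$ has as its component of degree $r$ the principal symbol of order $r$ of $A_r$. By the usual rules for principal symbols, the natural operators form an algebra on which $\sigma$ is multiplicative. Moreover, if $A$ and $B$ are natural, then so are $\nu^{-1}[A,B]$ and $A^t$, and
\begin{equation}\label{E:symb}
   \sigma\left(\nu^{-1}[A,B]\right) = \{\sigma(A),\sigma(B)\}, \qquad \sigma(A^t) = \epsilon^*\sigma(A).
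\end{equation}
The claim about $A^t$ can be checked on the local generators: functions are fixed, and $(\nu\p_k)^t = -\nu\p_k - \nu\dv_\rho \p_k$ is natural with symbol $-\xi_k$.

Suppose that $A$ and $X$ are natural and $X \equiv 0 \pmod{\nu^2}$. Applying (\ref{E:symb}) to each term of the $\nu$-adically convergent series $\exp(\nu^{-1}\ad X)A$, we see that $e^{X/\nu} A e^{-X/\nu}$ is natural and
\begin{equation}\label{E:conj}
    \sigma\left(e^{X/\nu} A e^{-X/\nu}\right) = \left(\exp H_{\sigma(X)}\right)\sigma(A).
\end{equation}

Assume now that the star product is natural, that is, that all the operators $L_f$ and $R_f$ are natural. The source and target mappings $S,T: C^\infty(M) \to \F$ are $Sf = \sigma(L_f)$ and $Tf = \sigma(R_f)$. From $L_f \equiv R_f \equiv f \pmod{\nu}$ and $[L_f,R_g]=0$ we get
\begin{equation}\label{E:st}
      ESf = ETf = f, \qquad \{Sf,Tg\} = 0.
\end{equation}

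\begin{lemma}\label{L:log}
Let $B \in 1 + \nu\D[[\nu]]$. If $BL_fB^{-1}$ is natural for every $f \in C^\infty(M)$, then $\nu\log B$ is natural.
\end{lemma}
\begin{proof}
Write $\log B = \sum_{r \geq 1} \nu^r Y_r$. We show by induction that $Y_r$ has order at most $r+1$. Assume this for all indices less than $r$, and put $C = \exp \sum_{1 \leq j<r} \nu^j Y_j$. Then $\nu\log C$ is natural and divisible by $\nu^2$, so $CL_fC^{-1}$ is natural. Since $B^{\pm 1} \equiv C^{\pm 1} \pm \nu^r Y_r \pmod{\nu^{r+1}}$,
\[
     BL_fB^{-1} - CL_fC^{-1} \equiv \nu^r [Y_r,f] \pmod{\nu^{r+1}}.
\]
The left side is natural. Thus $[Y_r,f]$ has order at most $r$ for every function $f$, which means that $Y_r$ has order at most $r+1$.
\end{proof}

\begin{lemma}\label{L:null}
Let $V \subset \F$ be a linear subspace such that $E(V)=0$ and $\{Sf,V\} \subset V$ for every $f \in C^\infty(M)$. Then $V=0$.
\end{lemma}
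\begin{proof}
Otherwise choose $F \in V$ with a nonzero component $F_n$ of the least possible degree. Then $n \geq 1$. The component of degree $n-1$ of $\{Sf,F\} \in V$ is
\[
      \{f,F_n\} = -\frac{\p f}{\p x^k}\frac{\p F_n}{\p \xi_k},
\]
and by minimality it vanishes for every $f$. So $F_n$ does not depend on $\xi$, which is impossible for $n \geq 1$.
\end{proof}

\begin{proposition}\label{P:unique}
Let $I$ be an anti-Poisson automorphism of $\F$ with $EI = E$ and $IT = S$. Then $IS = T$ and $I^2 = 1$, and no other anti-Poisson automorphism satisfies these two hypotheses.
\end{proposition}
\begin{proof}
By (\ref{E:st}), the elements $ISg - Tg$ are annihilated by $E$ and satisfy
\[
   \{Sf, ISg - Tg\} = \{ITf, ISg\} = -I\{Tf,Sg\} = 0.
\]
Lemma \ref{L:null}, applied to the image of $IS - T$, gives $IS = T$.

Let $I'$ satisfy the same hypotheses as $I$. Then $\Phi = I'I$ is a Poisson automorphism with $E\Phi = E$ and $\Phi S = I'T = S$. Consequently $E(\Phi - 1) = 0$ and $\{Sf, (\Phi-1)F\} = (\Phi-1)\{Sf,F\}$ for all $F \in \F$. Lemma \ref{L:null}, applied to the image of $\Phi - 1$, gives $I'I=1$. Thus $I' = I^{-1}$, and the choice $I' = I$ shows that $I^{-1} = I$.
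\end{proof}

\begin{theorem}[Karabegov \cite{Inv}]\label{T:main}
For every natural star product on a Poisson manifold $M$ and every nonvanishing formal density $\rho$, the operator $X = \nu\log J$ is natural and divisible by $\nu^2$. The mapping
\[
      I = \exp\left(-H_{\sigma(X)}\right) \circ \epsilon^*
\]
is an involutive anti-Poisson automorphism of $C^\infty(\T,Z)$ with $IS = T$ and $IT = S$, and it does not depend on $\rho$. If $A$ is a natural operator, then $J^{-1}A^tJ$ is natural and has symbol $I\sigma(A)$.
\end{theorem}
\begin{proof}
The right side of (\ref{E:key}) is natural, so $X$ is natural by Lemma \ref{L:log}. It is divisible by $\nu^2$ because $J \equiv 1 \pmod{\nu}$. Hence $I$ is a well defined anti-Poisson automorphism with $EI = E$. The last assertion follows from (\ref{E:symb}) and from (\ref{E:conj}) with $-X$ in place of $X$. For $A = R_f$ we have $J^{-1}A^tJ = L_f$ by (\ref{E:key}), so this assertion gives $IT = S$. Proposition \ref{P:unique} now yields $IS = T$ and $I^2=1$. It also shows that $I$ is determined by $E$, $S$ and $T$, none of which involves $\rho$.
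\end{proof}

For symplectic $M$, the formal symplectic groupoid of the star product is defined in \cite[Section 3]{Deq} as follows. Let $\bar M$ be $M$ with the opposite bracket. The rule $f \otimes g \mapsto Sf \cdot Tg$ extends to a Poisson isomorphism onto $\F$ from the algebra of formal functions along the diagonal of $M \times \bar M$, under which restriction to the diagonal corresponds to $E$. The structure of the pair groupoid is carried over by this isomorphism.

\begin{corollary}
For symplectic $M$, the inverse mapping of this formal symplectic groupoid coincides with $I$.
\end{corollary}
\begin{proof}
The inversion $(x,y) \mapsto (y,x)$ of the pair groupoid is anti-Poisson, fixes the diagonal pointwise, and takes $1 \otimes f$ to $f \otimes 1$. The corresponding automorphism of $\F$ therefore satisfies the hypotheses of Proposition \ref{P:unique}, and so it equals $I$.
\end{proof}

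\end{document}
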